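\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\phi}{\varphi}

\title{Gelfand-Zeitlin inequalities from Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alekseev and Davydenkova proved that the Poisson bracket of the dual Poisson-Lie group $U(n)^*$, written in terms of solid minors, tropicalizes to the Gelfand-Zeitlin completely integrable system. We give a short proof which uses only row reduction of a triangular matrix.

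The pivots of the reduction become the Gelfand-Zeitlin action variables. The brackets of logarithms of the minors are polynomials in ratios of neighbouring pivots and their conjugates, and the interlacing inequalities say that these ratios are small. The angle variables are given by a closed formula.
\end{abstract}

\section{Introduction}

A Poisson bracket is log-canonical in a given chart if the brackets
$$
\{\log z,\log w\}=\frac{\{z,w\}}{zw}
$$
of the coordinate functions are constant. Suppose that they are only Laurent polynomials, and substitute $z=\exp(t\zeta+i\phi)$ for each coordinate. The non-constant monomials decay as $t\to+\infty$ precisely when $\zeta$ satisfies a finite list of linear inequalities. These inequalities cut out a cone, and the constant terms give a Poisson bracket on the product of this cone with a torus. This is the {\em tropicalization} introduced by Alekseev and Davydenkova \cite{AD}.

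Their main example is the group $U(n)^*$ of triangular matrices with positive diagonal. It carries the bracket of Semenov-Tian-Shansky \cite{STS} and Lu-Weinstein \cite{LW}, and a family of solid minors $\Delta^{(k)}_l$ serves as a chart. The purpose of this paper is to give an elementary proof of their result:

\begin{thm}[\cite{AD}] \label{thm:main}
In the chart $\Delta^{(k)}_l$, the Poisson structure of $U(n)^*$ admits a tropicalization, and this tropicalization is isomorphic to the Gelfand-Zeitlin completely integrable system.
\end{thm}

Theorems \ref{thm:cone} and \ref{thm:iso} below give the precise form of the statement: they determine the cone and exhibit the isomorphism.

Theorem \ref{thm:main} is a counterpart at $t=+\infty$ of the Ginzburg-Weinstein isomorphism $\mathfrak{u}(n)^*\cong U(n)^*$ \cite{GW}. Alekseev-Lane-Li \cite{ALL} used it to obtain the Gelfand-Zeitlin system as a limit of such isomorphisms. The proof in \cite{AD} starts from formulas for the brackets of arbitrary minors. It expands the minors over paths in a planar network by the Lindstr\"om Lemma, and then appeals to the analysis of the tropical Gelfand-Zeitlin map by Alekseev-Podkopaeva-Szenes \cite{APS}. A second approach, due to Alekseev-Berenstein-Hoffman-Li \cite{ABHL}, covers all compact semisimple groups. There the cone is defined by the Berenstein-Kazhdan potential \cite{BK}, and positivity theory on double Bruhat cells shows that this potential dominates the error terms. See \cite{AHLL} for other cluster charts and for Darboux coordinates in that generality.

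The proof below needs no networks, positivity or cluster algebras, and it involves no minors other than the coordinates. It rests on one step of row reduction, equation \eqref{eq:rec}, which produces two ratios of pivots $\alpha$ and $\beta$. The conditions $|\alpha|<1$ and $|\beta|<1$ are the two families of interlacing inequalities.

Several ingredients are borrowed. The reduction is the classical Neville elimination (see Gasca-Pe\~na \cite{GP}). Up to signs, the ratios $\alpha,\beta$ are the arrow variables of Givental's quiver \cite{Gi}, which Rietsch \cite{Ri} related to factorizations of triangular matrices. The idea that a potential controls the error terms belongs to \cite{ABHL}. The brackets among the minors themselves are due to Kogan-Zelevinsky \cite{KZ}, and computing such brackets through left and right gradients is standard \cite{GSV}. From \cite{AD} we take a grading of the minors and the idea of looking for the inequalities in the bracket of a minor with its own conjugate. The contribution of this paper is to express the gradients through Neville elimination, after which the theorem follows directly. Apart from the definitions, everything we use is proved here.

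The paper is organized as follows. Section \ref{sec:trop} recalls tropicalization and the bracket on $U(n)^*$. In Section \ref{sec:elim} we carry out the elimination and compute the gradients of the minors. In Section \ref{sec:bracket} we read off the brackets, the cone and the angle variables.

\section{Poisson brackets and Tropicalization} \label{sec:trop}

\subsection{The cone and the constant bracket}

Consider a real Poisson bracket on $\R_+^{N}\times(\CC^*)^{M}$. By a Laurent monomial we mean a monomial in the coordinates, their complex conjugates and the inverses of both. Assume that $\{\log z,\log w\}$ is a Laurent polynomial whenever each of $z,w$ is a coordinate or a conjugate coordinate. Its constant term is called the {\em log-canonical part}.

Write each coordinate as $\exp(t\zeta+i\phi)$, where $t>0$, and $\phi=0$ for the real coordinates. A Laurent monomial $\mu$ then satisfies $|\mu|=\exp(t\wt(\mu))$ for a linear form $\wt(\mu)$ in the $\zeta$'s, called its {\em weight}. The cone $\C\subset\R^{N+M}$ is defined by the inequalities
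$$
\wt(\mu)<0,
$$
where $\mu$ runs over the non-constant monomials which occur with a non-zero coefficient in some bracket $\{\log z,\log w\}$.

For $F=t\zeta+i\phi$ and $H=t\zeta'+i\phi'$ we have
\begin{align*}
\{F,H\}+\{F,\bar H\}&=2t^2\{\zeta,\zeta'\}+2it\{\phi,\zeta'\},\\
\{F,H\}-\{F,\bar H\}&=2it\{\zeta,\phi'\}-2\{\phi,\phi'\}.
\end{align*}
Assume that all log-canonical parts are purely imaginary, and denote those of $\{F,H\}$ and $\{F,\bar H\}$ by $ic$ and $ic'$. On $\C\times\T^M$, all other terms decay exponentially in $t$. Comparing real and imaginary parts, we see that $t\{\cdot,\cdot\}$ converges there to the constant bracket
\begin{equation} \label{eq:limit}
\{\zeta,\zeta'\}_\infty=\{\phi,\phi'\}_\infty=0,\qquad \{\zeta,\phi'\}_\infty=\frac{c-c'}{2}.
\end{equation}
The Poisson manifold $(\C\times\T^M,\{\cdot,\cdot\}_\infty)$ is the {\em tropicalization} of \cite{AD}.

The {\em Gelfand-Zeitlin system} \cite{GS}, in its action-angle form, is the manifold $\C_{GZ}\times\T^{n(n-1)/2}$. Here $\C_{GZ}$ is the open cone with coordinates $\lambda^{(k)}_l$, $1\le l\le k\le n$, given by
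\begin{equation} \label{eq:gz}
\lambda^{(k)}_l>\lambda^{(k-1)}_l>\lambda^{(k)}_{l+1},\qquad 1\le l<k\le n.
\end{equation}
The torus has coordinates $\psi^{(k)}_l$, $1\le l\le k<n$, and the only non-zero brackets of coordinates are $\{\lambda^{(k)}_l,\psi^{(k)}_l\}=-1$.

\subsection{Poisson-Lie group $U(n)^*$}

In \cite{AD} the elements of $U(n)^*$ are upper triangular. To shorten the indices, we number rows and columns in the reverse order. Thus $U(n)^*$ consists of the complex {\em lower} triangular $n\times n$ matrices $g$ with positive diagonal, and the standard $r$-matrix reads
$$
r=\frac12\sum_u e_{uu}\otimes e_{uu}+\sum_{u<v}e_{vu}\otimes e_{uv},
$$
where $e_{uv}$ are the matrix units. With $g^1=g\otimes1$ and $g^2=1\otimes g$, the real Poisson bracket on $U(n)^*$ is defined by
\begin{equation} \label{eq:def}
\{g^1,g^2\}=i\,[r,g^1g^2],\qquad
\{g^1,(g^*)^2\}=i\big(g^1\,r\,(g^*)^2-(g^*)^2\,r\,g^1\big).
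\end{equation}
(These are the brackets $\{g^1,g^2\}=i[r,g^1g^2]$ and $\{g^1,f^2\}=i[r,g^1f^2]$ of \cite{AD} on the real form $f^{-1}=g^*$.)

For a locally defined holomorphic function $F$ of an $n\times n$ matrix, define $\nabla F$ by $dF=\tr(\nabla F\,dg)$, and put
$$
X_F=g\,\nabla F,\qquad Y_F=(\nabla F)\,g.
$$
We also write
$$
r(X,Y)=\tr\big(r\,(X\otimes Y)\big)=\frac12\sum_uX_{uu}Y_{uu}+\sum_{u<v}X_{uv}Y_{vu}.
$$
Multiply the equations \eqref{eq:def} by $\nabla F\otimes\nabla H$ and $\nabla F\otimes(\nabla H)^*$, respectively, and take the trace. By the chain rule, this gives
\begin{align}
\{F,H\}&=i\,r(X_F,X_H)-i\,r(Y_F,Y_H), \label{eq:hol}\\
\{F,\bar H\}&=i\,r(Y_F,Y_H^*)-i\,r(X_F,X_H^*). \label{eq:mix}
\end{align}

For $1\le l\le k\le n$, let $\Delta^{(k)}_l$ be the minor of $g$ with rows $k-l+1,\dots,k$ and columns $1,\dots,l$, and put $\Delta^{(k)}_0=1$. From now on $g$ lies in the open set where none of these minors vanishes. They identify this set with $\R_+^n\times(\CC^*)^{n(n-1)/2}$. Indeed, $g_{kl}$ is the bottom right entry of $\Delta^{(k)}_l$ and has cofactor $\Delta^{(k-1)}_{l-1}$, so one can solve for the entries one at a time. The real coordinates are $\Delta^{(k)}_k=g_{11}\cdots g_{kk}$. We write
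$$
\Delta^{(k)}_l=\exp\big(t\zeta^{(k)}_l+i\phi^{(k)}_l\big),\qquad \zeta^{(k)}_0=\phi^{(k)}_0=\phi^{(k)}_k=0.
$$

\section{Elimination on triangular matrices} \label{sec:elim}

\subsection{Pivots and their ratios}

Define the {\em pivots} $x^{(k)}_l$ for $1\le l\le k\le n$, and their ratios $\alpha^{(k)}_l,\beta^{(k)}_l$ for $1\le l<k\le n$, by
$$
x^{(k)}_l=(-1)^{l-1}\frac{\Delta^{(k)}_l}{\Delta^{(k)}_{l-1}},\qquad
\alpha^{(k)}_l=\frac{x^{(k-1)}_l}{x^{(k)}_l},\qquad
\beta^{(k)}_l=\frac{x^{(k)}_{l+1}}{x^{(k-1)}_l}.
$$
Up to sign, all of these are Laurent monomials. In the linear coordinates
\begin{equation} \label{eq:lambda}
\lambda^{(k)}_l=2\big(\zeta^{(k)}_l-\zeta^{(k)}_{l-1}\big)
\end{equation}
we have
\begin{equation} \label{eq:wt}
\wt(\alpha^{(k)}_l)=\tfrac12\big(\lambda^{(k-1)}_l-\lambda^{(k)}_l\big),\qquad
\wt(\beta^{(k)}_l)=\tfrac12\big(\lambda^{(k)}_{l+1}-\lambda^{(k-1)}_l\big).
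\end{equation}
So the inequalities \eqref{eq:gz} state exactly that all these weights are negative.

Let $e_1,\dots,e_n$ be the standard row vectors.

\begin{prop} \label{prop:elim}
For $1\le l\le k\le n$ there are row vectors
$$
a^{(k)}_l\in e_{k-l+1}+{\rm span}(e_{k-l+2},\dots,e_k),\qquad
b^{(k)}_l\in e_l+{\rm span}(e_{l+1},\dots,e_k)
$$
such that $a^{(k)}_lg=x^{(k)}_l\,b^{(k)}_l$. They satisfy $a^{(k)}_1=b^{(k)}_k=e_k$ and, for $l<k$,
\begin{equation} \label{eq:rec}
a^{(k)}_{l+1}=a^{(k-1)}_l-\alpha^{(k)}_l\,a^{(k)}_l,\qquad
b^{(k)}_l=b^{(k-1)}_l-\beta^{(k)}_l\,b^{(k)}_{l+1}.
\end{equation}
\end{prop}

\begin{proof}
Since $\Delta^{(k)}_{l-1}\ne0$, there is a unique vector $a^{(k)}_l$ of the stated form for which the first $l-1$ entries of $a^{(k)}_lg$ vanish. Perform this row operation on the top row of $\Delta^{(k)}_l$ and expand along that row. This shows that the $l$'th entry of $a^{(k)}_lg$ is $x^{(k)}_l$. The entries after the $k$'th vanish because $g$ is lower triangular. This defines $b^{(k)}_l$.

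For $l<k$, the first $l$ entries of
$$
\big(a^{(k-1)}_l-\alpha^{(k)}_la^{(k)}_l\big)\,g=x^{(k-1)}_l\big(b^{(k-1)}_l-b^{(k)}_l\big)
$$
vanish. By uniqueness, the vector in parentheses on the left is $a^{(k)}_{l+1}$. Hence the right hand side equals $x^{(k)}_{l+1}b^{(k)}_{l+1}$, which is the second relation.
\end{proof}

Let $g_k$ be the upper left $k\times k$ block of $g$. Let $A_k$ and $B_k$ be the $k\times k$ matrices with rows $a^{(k)}_k,\dots,a^{(k)}_1$ and $b^{(k)}_1,\dots,b^{(k)}_k$, listed from top to bottom. Both are upper unitriangular, and Proposition \ref{prop:elim} says that
\begin{equation} \label{eq:bruhat}
g_k=A_k^{-1}D_kB_k,\qquad D_k=\sum_{l=1}^kx^{(k)}_l\,e_{k-l+1,\,l}.
\end{equation}

The recursion \eqref{eq:rec} expresses the entries of $A_k$, $B_k$, and hence of their inverses, as polynomials in the $\alpha$'s and $\beta$'s. When we speak of these polynomials, we treat the $\alpha$'s and $\beta$'s as independent variables. If all the variables are set to zero, then $A_k=B_k=1$. If only one variable with upper index $k$ is kept, \eqref{eq:rec} gives
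\begin{equation} \label{eq:one}
\begin{array}{lll}
A_k=1-\alpha^{(k)}_le_{k-l,\,k-l+1},\quad & B_k=1 & \text{if we keep }\alpha^{(k)}_l,\\[4pt]
A_k=1, & B_k=1-\beta^{(k)}_le_{l,\,l+1}\quad & \text{if we keep }\beta^{(k)}_l.
\end{array}
\end{equation}

\subsection{Gradients of minors}

\begin{prop} \label{prop:grad}
Let $F=\log\Delta^{(k)}_l$. Let $P$ and $Q$ be the diagonal $k\times k$ projectors onto the row indices $k-l+1,\dots,k$ and the column indices $1,\dots,l$ of this minor. Then, in blocks of sizes $k$ and $n-k$,
$$
X_F=\begin{pmatrix}A_k^{-1}PA_k&0\\ {*}&0\end{pmatrix},\qquad
Y_F=\begin{pmatrix}B_k^{-1}QB_k&0\\0&0\end{pmatrix}.
$$
The upper left blocks are upper triangular, with diagonal parts $P$ and $Q$.
\end{prop}

\begin{proof}
The function $F$ depends only on the upper left $k\times k$ block, so $\nabla F$ vanishes outside it. As a function of an arbitrary $k\times k$ matrix, $\Delta^{(k)}_l$ is the lower left corner minor. It is therefore invariant under left and right multiplication by upper unitriangular matrices. At the antidiagonal matrix $D_k$, the gradient of its logarithm is $QD_k^{-1}=D_k^{-1}P$. By \eqref{eq:bruhat} and invariance, the gradient at $g_k$ is
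$$
B_k^{-1}QD_k^{-1}A_k=B_k^{-1}D_k^{-1}PA_k.
$$
It remains to multiply on either side by the lower triangular matrix $g$, whose upper left block is $A_k^{-1}D_kB_k$. The last assertion holds because $A_k$ and $B_k$ are upper unitriangular.
\end{proof}

\section{Tropicalization of the bracket on $U(n)^*$} \label{sec:bracket}

\subsection{Brackets of minors}

\begin{thm} \label{thm:brackets}
Let $F=\log\Delta^{(k)}_l$ and $H=\log\Delta^{(p)}_q$, and suppose that the two minors share $R$ rows and $C$ columns. Then
\begin{align*}
\{F,H\}&=\frac i2\,(R-C)\qquad\text{if }k\le p,\\
\{F,\bar H\}&=\frac i2\,(C-R)+i\,S_{F,H}\qquad\text{for all }k,p,
\end{align*}
where $S_{F,H}$ is a polynomial without constant term in the $\alpha$'s, the $\beta$'s and their conjugates.

Moreover, let $l<k$ and let $\gamma$ be $\alpha^{(k)}_l$ or $\beta^{(k)}_l$. If all variables other than $\gamma$ and $\bar\gamma$ are set to zero, then $S_{F,F}$ becomes $\pm\gamma\bar\gamma$.
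\end{thm}

\begin{proof}
Let $k\le p$ and $u<v$. By Proposition \ref{prop:grad}, $(X_F)_{uv}=0$ if $v>k$, and $(X_H)_{vu}=0$ if $v\le p$. Thus only the diagonal entries contribute to $r(X_F,X_H)$, which equals $R/2$. In the same way $r(Y_F,Y_H)=C/2$, and \eqref{eq:hol} gives the first formula.

In \eqref{eq:mix} the diagonal entries contribute $\frac i2(C-R)$. This leaves $iS_{F,H}$, where
$$
S_{F,H}=\sum_{u<v}\Big((Y_F)_{uv}\overline{(Y_H)_{uv}}-(X_F)_{uv}\overline{(X_H)_{uv}}\Big).
$$
By Proposition \ref{prop:grad}, the entries above the diagonal which appear here are polynomials in the $\alpha$'s and $\beta$'s. They have no constant term, since they vanish when the matrices $A$ and $B$ are the identity.

Finally, keep only $\gamma$ and use \eqref{eq:one}. For $\gamma=\alpha^{(k)}_l$, the upper left blocks of $X_F$ and $Y_F$ become $P+\gamma\,e_{k-l,\,k-l+1}$ and $Q$, so $S_{F,F}=-\gamma\bar\gamma$. For $\gamma=\beta^{(k)}_l$, they become $P$ and $Q-\gamma\,e_{l,\,l+1}$, so $S_{F,F}=\gamma\bar\gamma$.
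\end{proof}

The remaining brackets between coordinates and their conjugates follow by skew-symmetry and complex conjugation. In particular, all of them are Laurent polynomials.

\begin{example}
For $n=3$ and $F=\log\Delta^{(3)}_1=\log g_{31}$, we get
$$
\{F,\bar F\}=i\Big(\big|\beta^{(2)}_1+\beta^{(3)}_1\big|^2+\big|\beta^{(3)}_1\beta^{(3)}_2\big|^2-\big|\alpha^{(3)}_1\big|^2-\big|\alpha^{(2)}_1\alpha^{(3)}_1\big|^2\Big).
$$
The four terms are the squared moduli of $g_{32}/g_{31}$, $g_{33}/g_{31}$, $g_{21}/g_{31}$ and $g_{11}/g_{31}$.
\end{example}

\subsection{The cone}

\begin{thm} \label{thm:cone}
The log-canonical parts of the brackets in Theorem \ref{thm:brackets} are $\frac i2(R-C)$ and $\frac i2(C-R)$. In the coordinates \eqref{eq:lambda}, the cone $\C$ coincides with $\C_{GZ}$.
\end{thm}

\begin{proof}
By a {\em factor} we mean one of the $\alpha$'s, the $\beta$'s or their conjugates. At the point $\lambda^{(k)}_l=2(k+1-2l)$, every factor has weight $-1$ by \eqref{eq:wt}. A product of $d\ge1$ factors has weight $-d$ there, so it is not constant. Thus $S_{F,H}$ does not contribute to the log-canonical part, which proves the first claim.

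On $\C_{GZ}$ every factor has negative weight, and so does every non-empty product of factors. Hence $\C_{GZ}\subset\C$ by Theorem \ref{thm:brackets}.

For the opposite inclusion, let $\gamma$ be $\alpha^{(k)}_l$ or $\beta^{(k)}_l$, and let $F=\log\Delta^{(k)}_l$. We must check that the term $\pm\gamma\bar\gamma$ of $S_{F,F}$ is not cancelled when the factors are replaced by Laurent monomials in the minors. A product which could cancel it must have weight $2\wt(\gamma)=\lambda'-\lambda''$, where $\lambda'$ and $\lambda''$ are two of the coordinates \eqref{eq:lambda}. Evaluating at the point above shows that it has exactly two factors. The weight of each is half the difference of two coordinates, so both weights must equal $\frac12(\lambda'-\lambda'')$. By \eqref{eq:wt}, the only factors of this weight are $\gamma$ and $\bar\gamma$. But the part of $S_{F,F}$ involving only these two is $\pm\gamma\bar\gamma$, by Theorem \ref{thm:brackets}.

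So the monomial $|\gamma|^2$ occurs in $\{F,\bar F\}$ with coefficient $\pm i$, and $\wt(\gamma)<0$ is among the inequalities defining $\C$. As $\gamma$ varies, we obtain all of \eqref{eq:gz}.
\end{proof}

\subsection{Action-angle variables}

The log-canonical parts are purely imaginary, so the bracket $\{\cdot,\cdot\}_\infty$ is defined and is given by \eqref{eq:limit}. The next statement completes the proof of Theorem \ref{thm:main}.

\begin{thm} \label{thm:iso}
The formulas
\begin{equation} \label{eq:iso}
\zeta^{(k)}_l=\frac12\big(\lambda^{(k)}_1+\dots+\lambda^{(k)}_l\big),\qquad
\phi^{(p)}_q=\sum_{l=1}^{q}\ \sum_{m=0}^{p-q-1}\psi^{(l+m)}_l
\end{equation}
define a Poisson isomorphism from the Gelfand-Zeitlin system $\C_{GZ}\times\T^{n(n-1)/2}$ onto $(\C\times\T^{n(n-1)/2},\{\cdot,\cdot\}_\infty)$.
\end{thm}

\begin{proof}
The first formula inverts \eqref{eq:lambda}, so it identifies the two cones by Theorem \ref{thm:cone}. The second is a partial sum over a rectangle in the indices $(l,m)$, and it is inverted by the mixed difference
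$$
\psi^{(k)}_l=\phi^{(k+1)}_l-\phi^{(k)}_l-\phi^{(k)}_{l-1}+\phi^{(k-1)}_{l-1}.
$$
Both maps have integer coefficients, so they identify the two tori.

On both sides, the cone coordinates commute with each other, and so do the angles. For the mixed brackets, \eqref{eq:limit} and Theorems \ref{thm:brackets} and \ref{thm:cone} give
$$
\{2\zeta^{(k)}_l,\phi^{(p)}_q\}_\infty=
\begin{cases}R-C&\text{if }k<p,\\0&\text{if }k\ge p.\end{cases}
$$
Let $k<p$. Passing from $\Delta^{(k)}_{l-1}$ to $\Delta^{(k)}_l$ adds the column $l$ and the row $k-l+1$. This column belongs to $\Delta^{(p)}_q$ exactly when $l\le q$. This row belongs to $\Delta^{(p)}_q$ exactly when $k-l\ge p-q$, which forces $l\le q$. Therefore
$$
\{\lambda^{(k)}_l,\phi^{(p)}_q\}_\infty=
\begin{cases}-1&\text{if }l\le q\text{ and }k-l<p-q,\\ \hphantom{-}0&\text{otherwise.}\end{cases}
$$
The same formula holds for $k\ge p$, since the two conditions are then incompatible. These conditions say precisely that $\psi^{(k)}_l$ occurs in the sum \eqref{eq:iso} for $\phi^{(p)}_q$. Hence the Gelfand-Zeitlin bracket takes the same value on $\lambda^{(k)}_l$ and $\phi^{(p)}_q$, and the map is Poisson.
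\end{proof}

\begin{example}
For $n=3$, the angles are related by
$$
\phi^{(2)}_1=\psi^{(1)}_1,\qquad
\phi^{(3)}_1=\psi^{(1)}_1+\psi^{(2)}_1,\qquad
\phi^{(3)}_2=\psi^{(1)}_1+\psi^{(2)}_2.
$$
\end{example}

\begin{rem}
In \eqref{eq:iso}, the angle $\phi^{(p)}_q$ is the sum of $\psi^{(p-1)}_q$ and of $\psi$'s with smaller upper index. So \eqref{eq:iso} is a closed form of the triangular isomorphism whose existence is shown in \cite{AD}. It also shows that the symplectic leaves of $\{\cdot,\cdot\}_\infty$ are the common level sets of $\zeta^{(n)}_1,\dots,\zeta^{(n)}_n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABHL} A.~Alekseev, A.~Berenstein, B.~Hoffman, Y.~Li, {\em Poisson structures and potentials}, arXiv:1709.09281.

\bibitem{AD} A.~Alekseev, I.~Davydenkova, {\em Inequalities from Poisson brackets}, arXiv:1505.03233.

\bibitem{AHLL} A.~Alekseev, B.~Hoffman, J.~Lane, Y.~Li, {\em Action-angle coordinates on coadjoint orbits and multiplicity free spaces from partial tropicalization}, arXiv:2003.13621.

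\bibitem{ALL} A.~Alekseev, J.~Lane, Y.~Li, {\em The $U(n)$ Gelfand-Zeitlin system as a tropical limit of Ginzburg-Weinstein diffeomorphisms}, arXiv:1804.01504.

\bibitem{APS} A.~Alekseev, M.~Podkopaeva, A.~Szenes, {\em The Horn problem and planar networks}, Adv. Math. 318 (2017).

\bibitem{BK} A.~Berenstein, D.~Kazhdan, {\em Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007).

\bibitem{GP} M.~Gasca, J.~M.~Pe\~na, {\em Total positivity and Neville elimination}, Linear Algebra Appl. 165 (1992).

\bibitem{GSV} M.~Gekhtman, M.~Shapiro, A.~Vainshtein, {\em Cluster algebras and Poisson geometry}, Math. Surveys Monogr. 167, Amer. Math. Soc., 2010.

\bibitem{GW} V.~Ginzburg, A.~Weinstein, {\em Lie-Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. 5 (1992).

\bibitem{Gi} A.~Givental, {\em Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).

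\bibitem{GS} V.~Guillemin, S.~Sternberg, {\em The Gelfand-Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983).

\bibitem{KZ} M.~Kogan, A.~Zelevinsky, {\em On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. (2002).

\bibitem{LW} J.-H.~Lu, A.~Weinstein, {\em Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990).

\bibitem{Ri} K.~Rietsch, {\em A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\bibitem{STS} M.~Semenov-Tian-Shansky, {\em Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985).

\end{thebibliography}

\end{document}
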